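\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title{A short proof of the signal-to-noise ratio aware minimax theorems\\
for sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghosh, Guo, Weng and Maleki described the minimax risk of sparse linear
regression in three regimes of the signal-to-noise ratio (SNR), with
second-order terms at low and moderate SNR. We give a short, self-contained
proof of this whole description, under the same or weaker assumptions. The
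lower bounds in all three regimes follow from one two-dimensional Gaussian
integral and H\"older's inequality. The upper bounds at moderate and high SNR
follow by conditioning on the response, which makes the correlations between
the response and the covariates exactly Gaussian. As a by-product, we close the
gap between the known second-order bounds at moderate SNR.
\end{abstract}

\section{Introduction}

\subsection{The problem and the existing proof}

Suppose that we observe $(X,y)$, where
\begin{equation}\label{model}
y=X\beta+\sigma z,
\end{equation}
the matrix $X\in\R^{n\times p}$ has i.i.d.\ $\calN(0,1/n)$ entries, and
$z\sim\calN(0,I_n)$ is independent of $X$. To measure how the strength of a
sparse signal affects its estimation, Ghosh, Guo, Weng and Maleki \cite{GGWM}
studied the parameter space and minimax risk
\begin{align*}
\Theta(k,\tau)&:=\big\{\beta\in\R^p:\ \|\beta\|_0\le k,\
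\|\beta\|_2^2\le k\tau^2\big\},\\
R(\Theta(k,\tau),\sigma)&:=\inf_{\hat\beta}\sup_{\beta\in\Theta(k,\tau)}
\E_\beta\|\hat\beta-\beta\|_2^2 .
\end{align*}
Their main result, stated as Theorems 2--4 of \cite{GGWM}, approximates this
risk at low, moderate and high SNR. It shows that ridge regression is
second-order optimal at low SNR and that an elastic-net estimator is nearly so
at moderate SNR.

Most of their proof is spent on lower bounds. These reduce to the Bayes risk of
a single spike, whose posterior mean is a ratio of dependent sums of
exponentials. The ratio is analyzed separately in each regime, through sixteen
lemmas in total. The upper bound at high SNR is imported from a companion paper
\cite{note}, which needs a constant-sharp analysis of the Lasso under a
restricted eigenvalue condition.

\subsection{Our approach: exact Gaussian identities}

The proof given here rests on two observations.
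\begin{enumerate}
\item The improvement of the Bayes estimator over the zero estimator can be
written as $\E_Q[\|M\|_2^2/L]$. Here $Q$ makes $X$ and $y$ independent without
changing their marginal laws, $L$ is the likelihood ratio, and $M/L$ is the
rescaled posterior mean. The mean of the numerator is explicit, and it already
gives the second-order term at both low and moderate SNR. The inequality
$\|M\|_2^2\le\|M\|_\infty\|M\|_1$ handles the event that $L$ is small, and it
also gives the lower bound at high SNR.
\item Given $y$, every coordinate of $X^Ty$ is Gaussian. At moderate SNR, the
worst-case risk of the elastic net is then bounded by Jensen's inequality. At
high SNR, the same fact shows that one thresholded correction of a rough pilot
estimator attains the sharp constant, so the Lasso is not needed.
\end{enumerate}
No result of \cite{GGWM} or \cite{note} is used. Section \ref{sec:results}
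states the theorems and Section \ref{sec:disc} credits earlier work. The proofs
follow the references.

\subsection{Notations}

Limits are taken as $n\to\infty$, and $k\ge1$, $p$, $\tau$, $\sigma$ may depend
on $n$. We write $X_j$ for column $j$ of $X$ and $X_S$ for the columns indexed
by $S$. The letter $Z$ denotes a standard normal variable independent of
everything else, with density $\phi$ and distribution function $\Phi$. Soft
thresholding is $\eta(u,t):=\mathrm{sign}(u)(|u|-t)_+$. Scalar functions act on
vectors coordinatewise.

\section{SNR-aware minimaxity}\label{sec:results}

\subsection{The three regimes}

Put
\[
\epsilon:=k/p,\qquad \ell:=\log(p/k),\qquad \mu:=\tau/\sigma .
\]
Throughout the paper we assume model \eqref{model} and $\epsilon\to0$. The
regimes of \cite{GGWM} are:
\begin{itemize}
\item[] \textbf{Regime I} (low SNR): $\mu\to0$;
\item[] \textbf{Regime II} (moderate SNR): $\mu\to\infty$ and $\mu^2/\ell\to0$;
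\item[] \textbf{Regime III} (high SNR): $\mu^2/\ell\to\infty$.
\end{itemize}

\subsection{First-order asymptotic approximation}

\begin{theorem}[cf.\ Theorem 2 of \cite{GGWM}]\label{thm:first}
If $k\ell/n\to0$, then
\[
R(\Theta(k,\tau),\sigma)=
\begin{cases}
(1+o(1))\,k\tau^2&\text{in Regimes I and II},\\
(2+o(1))\,\sigma^2k\ell&\text{in Regime III}.
\end{cases}
\]
\end{theorem}

See Section \ref{sec:first} for the proof. The statement in \cite{GGWM} assumes
$(k\log p)/n\to0$, which implies $k\ell/n\to0$.

\subsection{Second-order asymptotic approximation}

\subsubsection{Regime I}

The ridge estimator is $\hat\beta^R(\lambda):=(X^TX+\lambda I_p)^{-1}X^Ty$.

\begin{theorem}[Theorem 3 of \cite{GGWM}]\label{thm:low}
In Regime I, if $k/n\to0$, then
\[
R(\Theta(k,\tau),\sigma)=k\tau^2\big(1-(1+o(1))\,\epsilon\mu^2\big).
\]
The supremum risk of $\hat\beta^R(\lambda)$ over $\Theta(k,\tau)$, with
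$\lambda=(\epsilon\mu^2)^{-1}$, has the same expansion.
\end{theorem}

We prove this in Section \ref{sec:low}.

\subsubsection{Regime II}

The elastic-net estimator of \cite{GGWM} is
\[
\hat\beta^E(\lambda,\gamma):=\argmin_{b\in\R^p}
\big\{\|X^Ty-b\|_2^2+\lambda\|b\|_1+\gamma\|b\|_2^2\big\}
=\frac{\eta(X^Ty,\lambda/2)}{1+\gamma}.
\]

\begin{theorem}[cf.\ Theorem 4 of \cite{GGWM}]\label{thm:mid}
In Regime II the following hold.
\begin{itemize}
\item[(i)] If $\mu^2/n\to0$, then
\[
R(\Theta(k,\tau),\sigma)\ge
k\tau^2\Big(1-\frac{1+o(1)}{2}\,\epsilon e^{\mu^2}\Big).
\]
\item[(ii)] If $k\mu^4/n\to0$, then with $\lambda=4\tau$ and
$\gamma=(2\epsilon\mu^2e^{3\mu^2/2})^{-1}-1$,
\[
\sup_{\beta\in\Theta(k,\tau)}\E_\beta\|\hat\beta^E(\lambda,\gamma)-\beta\|_2^2
\le k\tau^2\Big(1-\frac{2+o(1)}{\sqrt{2\pi}}\cdot
\frac{\epsilon e^{\mu^2}}{\mu}\Big).
\]
\end{itemize}
\end{theorem}

Section \ref{sec:mid} contains the proof.

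\begin{remark}
In \cite{GGWM}, part (i) assumes $\ell/n\to0$ and $\mu^4/n\to0$, while part
(ii) assumes $k\ell^2/n\to0$ and $(p/k)^\alpha\le n$ for a constant $\alpha>0$.
These assumptions imply ours, since $1\le\mu^2\le\ell$ eventually. In
particular, $p/k$ need not be polynomial in $n$.
\end{remark}

The second-order terms in (i) and (ii) differ by a factor of order $\mu$. The
proof of (ii) applies to other denoisers, and this shows that (i) is the sharp
side. Let $f_*(u):=\epsilon\mu e^{-\mu^2/2}\sinh(\mu u)$ for $|u|\le3\mu$, and
continue $f_*$ along its tangent lines outside this interval.

\begin{proposition}\label{prop:sharp}
In Regime II, if $k\mu^4/n\to0$, then
\[
R(\Theta(k,\tau),\sigma)=k\tau^2\Big(1-\frac{1+o(1)}2\,\epsilon e^{\mu^2}\Big),
\]
and the supremum risk of $\sigma f_*(X^Ty/\sigma)$ has the same expansion.
\end{proposition}

This is proved in Section \ref{sec:sharp}. The three theorems do not depend on
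it.

\section{Discussions}\label{sec:disc}

\subsection{Related works}

The closest work is \cite{GGWM}, to which Theorems
\ref{thm:first}--\ref{thm:mid} are due, apart from the relaxed assumptions. We
know of no other proof of them. We keep its first step, the reduction from the
independent block prior \cite{Johnstone,SC} to a single spike, and our ridge
calculation is a variant of the one there. That paper also has two propositions
on the suboptimality of particular estimators, which we do not revisit.

The SNR-aware framework was introduced for the Gaussian sequence model by Guo,
Weng and Maleki \cite{GWM}. They showed that equal spikes are the worst case
for the elastic net, a fact whose role is played here by Lemma
\ref{lem:jensen}. They also found the exact second-order term of Regime II in
that model under an extra bound on the coordinates, and they anticipated that
the elastic net could be improved. In regression, the constant $2$ of Regime
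III was obtained in probability by Su and Cand\`es \cite{SC} and in expectation
in \cite{note}. Lemma \ref{lem:pilot} is a special case of a moment bound in
\cite{note}, and we include a brief proof of it.

Several tools are borrowed. Second moments of likelihood ratios against a
variance-matched null were used in sparse regression by Reeves, Xu and Zadik
\cite{RXZ}. They pass to first-order estimation bounds through the
Kullback--Leibler divergence, whereas we bound the posterior mean directly and
so retain the second-order constant. Bounding a maximum of likelihood ratios by
moments of order $1+s$ is the device of Arimoto's strong converse
\cite{Arimoto}. Javanmard and Montanari \cite{JM} thresholded a debiased
estimator to reach a sharp minimax constant. Ndaoud and Tsybakov \cite{NT}
combined debiasing with sample splitting and conditional normality for support
recovery. Our estimator in Regime III follows this pattern.

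\subsection{Conclusion}

A single argument gives the lower bounds in all three regimes. In particular,
the second-order terms $\epsilon\mu^2$ and $\frac12\epsilon e^{\mu^2}$ are the
two extremes of one quantity, $\epsilon\sinh(\mu^2)$, which arises as a second
moment. The proofs use the Gaussian design through exact identities, so other
designs would need further work.

\appendix
\begin{center}{\Large\bf Proofs of technical results}\end{center}

\section{Preliminaries}

Dividing $y$ and $\beta$ by $\sigma$, we may assume that $\sigma=1$ and
$\tau=\mu$. We abbreviate $R:=R(\Theta(k,\mu),1)$.

From $\E(Z-x)_+^j=\phi(x)\int_0^\infty u^je^{-xu-u^2/2}\,du$ we get
\begin{equation}\label{tails}
\E\,\eta(Z,x)^2\le\frac{4\phi(x)}{x^3}\quad(x>0),\qquad
g(x):=\E(Z-x)_+=(1+o(1))\frac{\phi(x)}{x^2}\quad(x\to\infty).
\end{equation}

For fixed $j$, the pairs $(X_{ij},y_i)$ are i.i.d.\ centered Gaussian, with
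variances $1/n$ and $1+\|\beta\|_2^2/n$ and covariance $\beta_j/n$. Regressing
$X_{ij}$ on $y_i$ gives
\begin{equation}\label{cond}
X_j^Ty\mid y\ \sim\ \calN(T\beta_j,\,Tv_j),\qquad
T:=\frac{\|y\|_2^2}{n+\|\beta\|_2^2},\quad
v_j:=1+\frac{\|\beta\|_2^2-\beta_j^2}{n}.
\end{equation}
Here $nT\sim\chi^2_n$ and $Tv_j\le\|y\|_2^2/n$. If only $n'$ of the rows are
used, the same statements hold with $nT\sim\chi^2_{n'}$.

\section{A lower bound for all three regimes}

\begin{proposition}\label{prop:lower}
Suppose that $\mu^2/n\to0$.
\begin{itemize}
\item[(a)] If $\mu^2=2\ell/(1+s)^2$ for a fixed $s>0$, then
$R\ge(1-o(1))k\mu^2$.
\item[(b)] If $\mu^2/\ell\to0$, then
$R\ge k\mu^2\big(1-(1+o(1))\,\epsilon\sinh(\mu^2)\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: one spike.} Let $m:=\lfloor p/k\rfloor$. Choose $k$ disjoint
blocks of $m$ coordinates, and set any remaining coordinates of $\beta$ to
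zero. Draw the blocks independently and uniformly from
$\mathcal B:=\{\pm\mu e_1,\dots,\pm\mu e_m\}$, where the $e_j$ are the standard
basis vectors of $\R^m$. This prior is supported on $\Theta(k,\mu)$. The Bayes
risk for one block can only decrease if the other blocks are revealed. Their
contribution can then be subtracted from $y$, which leaves model \eqref{model}
with $m$ columns and a signal $b$ uniform on $\mathcal B$, together with
independent data. We work in this smaller model from now on. We have shown that
\[
R\ge k\mu^2(1-q),\qquad q:=\mu^{-2}\,\E\big\|\E[b\mid X,y]\big\|_2^2 .
\]

Put $v:=1+\mu^2/n$ and $\rho:=1-1/v=\mu^2/(n+\mu^2)$. Under $Q$, let $X$ keep
its law and let $y\sim\calN(0,vI_n)$ be independent of $X$. The law of the data
under the signal $b$ has $Q$-density
\[
L_b=v^{n/2}\exp\Big(\frac{\|y\|_2^2}{2v}-\frac{\|y-Xb\|_2^2}{2}\Big).
\]
Define
\[
L:=\frac1{2m}\sum_{b\in\mathcal B}L_b,\qquad
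M:=\frac1{2m}\sum_{b\in\mathcal B}\frac b\mu\,L_b,\qquad
G:=\frac1{2m}\max_{b\in\mathcal B}L_b .
\]
The data have marginal $Q$-density $L$, and the posterior mean is $\mu M/L$.
Also $\|M\|_1\le L$ and $\|M\|_\infty\le G$. Hence
\begin{equation}\label{q}
q=\E_Q\frac{\|M\|_2^2}{L}\qquad\text{and}\qquad\frac{\|M\|_2^2}{L}\le G .
\end{equation}

\emph{Step 2: one Gaussian integral.} Let $(A,B)$ be a centered Gaussian pair
with covariance matrix $\Sigma$, where $\Var A=1$ and $\E AB=c$. Let
$J:=\mathrm{diag}(1,-1)$ and $s>0$. Then
\[
\E e^{s(A^2-B^2)/2}=\det(I_2-s\Sigma J)^{-1/2}
=\big[(1-s)(1+s\Var B)+s^2c^2\big]^{-1/2}.
\]
This is valid whenever the bracket is positive, because $\Sigma J$ has at most
one positive eigenvalue. For $b,b'\in\mathcal B$, apply it to each row under
the signal $b$, with $A=y_i/\sqrt v$ and $B=(y-Xb')_i$, so that
$c=(v-b^Tb'/n)/\sqrt v>0$. Since $\E_Q[L_bL_{b'}^s]=\E_bL_{b'}^s$, the case
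$s=1$ and the case $b'=b$ (where $\Var B=1$ and $c^2=1-\rho$) give
\begin{align}
\E_Q[L_bL_{b'}]&=\big(1-\rho\,b^Tb'/\mu^2\big)^{-n},\label{cross}\\
\E_QL_b^{1+s}&=v^{ns/2}(1-s^2\rho)^{-n/2}=e^{(1+o(1))s(1+s)\mu^2/2}
\quad\text{for fixed }s>0.\nonumber
\end{align}
The last step uses $\mu^2/n\to0$. Bounding $\max_bL_b^{1+s}$ by
$\sum_bL_b^{1+s}$, we obtain
\begin{equation}\label{G}
\big(\E_QG^{1+s}\big)^{1/(1+s)}\le m^{-s/(1+s)}\,e^{(1+o(1))s\mu^2/2}.
\end{equation}

\emph{Step 3: part (a).} By \eqref{q} and \eqref{G},
\[
q\le\E_QG\le\exp\Big(-\frac{s\ell}{1+s}+\frac{s\ell}{(1+s)^2}+o(\ell)\Big)\to0 .
\]

\emph{Step 4: part (b).} Note that $b^Tb'=0$ unless $b'=\pm b$. Moreover
$(1-\rho)^{-n}=v^n\le e^{\mu^2}$ and
$(1+\rho)^{-n}\ge e^{-n\rho}\ge e^{-\mu^2}$. So \eqref{cross} yields
\begin{align*}
\E_Q\|M\|_2^2&=\frac{(1-\rho)^{-n}-(1+\rho)^{-n}}{2m}
\le\frac{\sinh(\mu^2)}m,\\
\Var_QL&=\frac{(1-\rho)^{-n}+(1+\rho)^{-n}-2}{2m}
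\le\frac{n(n+1)\rho^2}{2m(1-\rho)^{n+2}}\le\frac{\mu^4e^{\mu^2}}m .
\end{align*}
The second line uses Taylor's theorem and $\rho/(1-\rho)=\mu^2/n$. Fix
$\delta\in(0,1)$ and split the expectation in \eqref{q} according to whether
$L\ge1-\delta$. Recall that $\E_QL=1$. H\"older's inequality, Chebyshev's
inequality and \eqref{G} with $s=2$ give, for large $n$,
\[
q\le\frac{\E_Q\|M\|_2^2}{1-\delta}+(\E_QG^3)^{1/3}\,Q(L<1-\delta)^{2/3}
\le\frac{\sinh(\mu^2)}{(1-\delta)m}
+\frac{\mu^{8/3}e^{2\mu^2}}{(\delta m)^{4/3}} .
\]
As $\sinh(\mu^2)\ge\mu^2$, the ratio of the second term to the first is at most
$\delta^{-4/3}\mu^{2/3}e^{2\mu^2}m^{-1/3}$. This tends to zero because
$\mu^2=o(\log m)$. Since $\delta$ is arbitrary and $m\epsilon\to1$, part (b)
follows.
\end{proof}

\section{Proof of Theorem \ref{thm:first}}\label{sec:first}

\subsection{Lower bound}

In Regimes I and II we have $\mu^2=o(\ell)=o(n)$ and
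$\epsilon\sinh(\mu^2)\le e^{\mu^2-\ell}\to0$, so Proposition
\ref{prop:lower}(b) gives $R\ge(1-o(1))k\mu^2$. In Regime III, the space
$\Theta(k,\mu)$ eventually contains $\Theta(k,\sqrt{2\ell}/(1+s))$. Apply
Proposition \ref{prop:lower}(a) to the smaller space and let $s\downarrow0$.

\subsection{Upper bound}

The zero estimator has risk at most $k\mu^2$, which settles Regimes I and II.
For Regime III we construct an estimator whose risk is at most $(2+o(1))k\ell$,
uniformly over all $k$-sparse $\beta$.

Let $N:=\lceil\sqrt{nk\ell}\,\rceil$, so that $k\ell=o(N)$ and $N=o(n)$. Let
$\tilde\beta$ be the least squares estimator over $k$-sparse vectors, computed
from the first $N$ observations, and put $h:=\beta-\tilde\beta$.

\begin{lemma}\label{lem:pilot}
Uniformly over $k$-sparse $\beta$, we have $\E\|h\|_2^2=O(nk\ell/N)=o(n)$.
\end{lemma}

\begin{proof}
In this proof $X$ and $z$ have $N$ rows. The vector $h$ is supported on some
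set $S$ of size $d:=2k$. Let $P_S$ be the projection onto the column span of
$X_S$. Expanding $\|Xh+z\|_2^2\le\|z\|_2^2$ gives $\|Xh\|_2\le2\|P_Sz\|_2$.
There is a set $\mathcal U$ of at most $9^d$ unit vectors (a $1/4$-net) such
that $\|W\|_{\rm op}\le2\max_{u\in\mathcal U}|u^TWu|$ for all symmetric
$d\times d$ matrices $W$ \cite[Lemmas 5.2 and 5.4]{Vershynin}. Therefore
\[
\|h\|_2^2\le8\max_{|S|=d,\ u\in\mathcal U}Y_{S,u},\qquad
Y_{S,u}:=\|P_Sz\|_2^2\cdot u^T(X_S^TX_S)^{-1}u .
\]
Fix $S$ and $u$. The first factor is $\chi^2_d$ and independent of $X$. By
rotation invariance, the second has the same law as for $u=e_1$. In that case
it is the inverse squared distance from one column to the span of the other
$d-1$, so its law is $n/\chi^2_{N-d+1}$. The number of pairs $(S,u)$ is at most
$e^r$, where $r:=\lceil d\log(9ep/d)\rceil=O(k\ell)$. The moment formulas
$\E(\chi^2_d)^r=\prod_{i=0}^{r-1}(d+2i)$ and
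$\E(\chi^2_\nu)^{-r}=\prod_{i=1}^r(\nu-2i)^{-1}$ for $\nu>2r$ now give
\[
\E\|h\|_2^2\le8\Big(\sum_{S,u}\E Y_{S,u}^r\Big)^{1/r}
\le8e\,\frac{n(d+2r)}{N-d-2r}=O(nk\ell/N).\qedhere
\]
\end{proof}

Let $(X',y')$ be the other $n-N$ observations, with noise $z'$. Define
\[
w:=y'-X'\tilde\beta,\qquad\hat\sigma^2:=\|w\|_2^2/n,\qquad
t:=\hat\sigma\sqrt{2\ell},\qquad
\hat\beta:=\eta\big(\tilde\beta+(X')^Tw,\,t\big).
\]
Given the first $N$ observations, $w=X'h+z'$ follows the regression model with
signal $h$. Hence $\E\hat\sigma^2\le1+\E\|h\|_2^2/n=1+o(1)$, and \eqref{cond}
shows that
\[
\tilde\beta+(X')^Tw=\beta+\xi+(T-1)h .
\]
Here $nT\sim\chi^2_{n-N}$ is independent of $h$. Given $h$ and $w$, each
$\xi_j$ is centered Gaussian with variance at most $\hat\sigma^2$. The last
term is negligible, since
\begin{equation}\label{bias}
\E\|(T-1)h\|_2^2\le\Big(\frac{N^2}{n^2}+\frac2n\Big)\E\|h\|_2^2
=O(k\ell/n)\cdot o(n)=o(k\ell).
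\end{equation}
On the support of $\beta$ we use
$|\eta(\beta_j+\xi_j,t)-\beta_j|\le|\xi_j|+t$, and off the support we use
\eqref{tails}. As $p\,\phi(\sqrt{2\ell})\le k$, this gives
\begin{equation}\label{oracle}
\E\|\eta(\beta+\xi,t)-\beta\|_2^2
\le\E\hat\sigma^2\cdot\Big(k(1+\sqrt{2\ell})^2
+\frac{4p\,\phi(\sqrt{2\ell})}{(2\ell)^{3/2}}\Big)\le(2+o(1))k\ell .
\end{equation}
Since $\eta(\cdot,t)$ is $1$-Lipschitz, \eqref{bias}, \eqref{oracle} and the
triangle inequality in $L^2$ yield
$\E\|\hat\beta-\beta\|_2^2\le(2+o(1))k\ell$. \qed

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

The lower bound is Proposition \ref{prop:lower}(b), because
$\sinh(\mu^2)=(1+o(1))\mu^2$ in Regime I.

For the upper bound put $W:=X^TX$, so that $\E\tr W=p$ and
$\E\tr W^2=\sum_{i,j}\E(X_i^TX_j)^2=p(1+\frac{p+1}n)$. By rotation invariance,
$\E(W+\lambda I)^{-2}$ is a multiple of the identity. Since
$\lambda\|\beta\|_2^2\le p$ on $\Theta(k,\mu)$, the bias--variance
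decomposition gives
\[
\E\|\hat\beta^R(\lambda)-\beta\|_2^2
=\frac{\lambda^2\|\beta\|_2^2}{p}\,\E\tr(W+\lambda I)^{-2}
+\E\tr\big[W(W+\lambda I)^{-2}\big]\le\E\tr(W+\lambda I)^{-1}.
\]
For $x\ge0$ we have
$(x+\lambda)^{-1}\le\lambda^{-1}-x\lambda^{-2}+x^2\lambda^{-3}$. So the risk is
at most
\[
k\mu^2\Big(1-\epsilon\mu^2+(\epsilon\mu^2)^2\Big(1+\frac{p+1}n\Big)\Big).
\]
Finally, $\epsilon\mu^2(1+\frac{p+1}n)\le\mu^2(\epsilon+2k/n)\to0$. \qed

\section{Proof of Theorem \ref{thm:mid}}\label{sec:mid}

\subsection{Lower bound}

Part (i) is Proposition \ref{prop:lower}(b), because
$\sinh(\mu^2)\le e^{\mu^2}/2$.

\subsection{Upper bound}

Assume Regime II and $k\mu^4/n\to0$. Let $nT\sim\chi^2_n$ and
$V:=(1+k\mu^2/n)T$. The variance and the moment generating function of
$\chi^2_n$ show that, for any $\theta=O(\mu^2)$,
\begin{equation}\label{TV}
\mu^2(T-1)\to0\ \text{ in probability},\qquad
\E e^{\theta(V-1)}=e^{\theta k\mu^2/n+O(\theta^2/n)}\to1 .
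\end{equation}

\begin{lemma}\label{lem:jensen}
Let $f$ be odd, nondecreasing, convex on $[0,\infty)$, and $a$-Lipschitz with
$a\le\epsilon e^{O(\mu^2)}$. Then
\[
\sup_{\beta\in\Theta(k,\mu)}\E\|f(X^Ty)-\beta\|_2^2
\le k\mu^2-2k\mu\,\E f(T\mu+\sqrt TZ)+p\,\E f(\sqrt VZ)^2+o(k\epsilon).
\]
\end{lemma}

\begin{proof}
Put $U_j:=X_j^Ty$, and let $S$ be a set of size $k$ containing the support of
$\beta$. The risk equals
\[
\sum_{j\in S}\big(\beta_j^2-2\beta_j\E f(U_j)\big)
+\sum_{j\notin S}\E f(U_j)^2+\sum_{j\in S}\E f(U_j)^2 .
\]
By \eqref{cond}, $U_j$ has the law of $T\beta_j+\sqrt{Tv_j}\,Z$, where
$T\le Tv_j\le V$. So the second sum is at most $p\,\E f(\sqrt VZ)^2$. The third
is at most $a^2\sum_{j\in S}\E U_j^2=O(a^2k\mu^2)$, which is $o(k\epsilon)$
because $\mu^2=o(\ell)$.

For the first sum, let $F(x,\omega):=\E f(x+\omega Z)$ for $\omega>0$. This
function is smooth, and it is odd in $x$. Now $f'(u)$ is a nondecreasing
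function of $|u|$, and $|x+\omega Z|$ is stochastically increasing in $x\ge0$.
Thus $\partial_xF=\E f'(x+\omega Z)\in[0,a]$ is nondecreasing in $x\ge0$. The
heat equation then gives $\partial_\omega F=\omega\,\partial_x^2F\ge0$ for
$x\ge0$. Since $v_j\ge1$, it follows that
\[
\beta_j\E f(U_j)\ge|\beta_j|\,H(|\beta_j|),\qquad
H(b):=\E f(Tb+\sqrt TZ).
\]
It also follows that $H$ is convex on $[0,\infty)$, with $H(0)=0$ and
$0\le H'\le a\,\E T=a$. Define $\psi$ on $[0,\infty)$ by
$\psi(b^2):=b^2-2bH(b)$. Its derivative
\[
\psi'(b^2)=1-H(b)/b-H'(b)
\]
is nonincreasing in $b>0$ and is at least $1-2a$, which is positive for large
$n$. So $\psi$ is concave and increasing. By Jensen's inequality, the first sum
is at most $\sum_{j\in S}\psi(\beta_j^2)\le k\psi(\mu^2)$.
\end{proof}

The elastic net corresponds to $f=a\,\eta(\cdot,2\mu)$ with
$a=2\epsilon\mu^2e^{3\mu^2/2}$, so two scalar expectations remain. First,
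\eqref{tails}, \eqref{TV} and the inequalities $V\le e^{V-1}$ and $1/V\ge2-V$
give
\[
\E\,\eta(\sqrt VZ,2\mu)^2\le\frac{\E[V^{5/2}\phi(2\mu/\sqrt V)]}{2\mu^3}
\le\frac{\phi(2\mu)}{2\mu^3}\,\E e^{(2\mu^2+5/2)(V-1)}
=(1+o(1))\frac{\phi(2\mu)}{2\mu^3}.
\]
Second, with $g$ as in \eqref{tails},
\[
\E\big[\eta(T\mu+\sqrt TZ,2\mu)\mid T\big]
=\sqrt T\,\Big[g\Big(\frac{(2-T)\mu}{\sqrt T}\Big)
-g\Big(\frac{(2+T)\mu}{\sqrt T}\Big)\Big]\ge0 .
\]
By \eqref{TV}, the arguments of $g$ are $\mu+o_P(1/\mu)$ and
$3\mu+o_P(1/\mu)$. By \eqref{tails}, the ratio of this conditional expectation
to $\phi(\mu)/\mu^2$ therefore tends to one in probability. Fatou's lemma gives
$\E\,\eta(T\mu+\sqrt TZ,2\mu)\ge(1-o(1))\phi(\mu)/\mu^2$.

Lemma \ref{lem:jensen} now bounds the supremum risk by
\[
k\mu^2-(1-o(1))\frac{2ka\,\phi(\mu)}{\mu}
+(1+o(1))\frac{pa^2\phi(2\mu)}{2\mu^3}+o(k\epsilon)
=k\mu^2-\frac{4-2+o(1)}{\sqrt{2\pi}}\,k\epsilon\mu e^{\mu^2},
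\]
which is part (ii). \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

By Theorem \ref{thm:mid}(i), only the upper bound is needed. Put
$\kappa:=\epsilon\mu e^{-\mu^2/2}$. Lemma \ref{lem:jensen} applies to $f_*$
with $a=\kappa\mu\cosh(3\mu^2)$. Since $|f_*(u)|\le\kappa|\sinh(\mu u)|$,
\eqref{TV} gives
\[
p\,\E f_*(\sqrt VZ)^2\le\tfrac12p\kappa^2\,\E e^{2\mu^2V}
=\big(\tfrac12+o(1)\big)k\epsilon\mu^2e^{\mu^2}.
\]
Also $2f_*(u)\ge\kappa(e^{\mu u}\mathbf 1_{\{u\le3\mu\}}-e^{-\mu u})$ for all
$u$. Integrating over $Z$, and then using \eqref{TV} and Fatou's lemma, we get
\begin{align*}
2k\mu\,\E f_*(T\mu+\sqrt TZ)
&\ge k\mu\kappa\,\E\Big[e^{3T\mu^2/2}\,
\Phi\Big(\frac{(3-2T)\mu}{\sqrt T}\Big)-e^{-T\mu^2/2}\Big]\\
&\ge(1-o(1))\,k\epsilon\mu^2e^{\mu^2}.
\end{align*}
Substituting both bounds in Lemma \ref{lem:jensen} shows that the supremum risk
is at most $k\mu^2-(\frac12-o(1))k\epsilon\mu^2e^{\mu^2}$. \qed

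\end{document}
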